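# Exact excitation exponents of active incommensurate arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** An array of pumped, dissipatively coupled oscillators with incommensurately modulated frequencies starts to oscillate when the pumping $\alpha$ passes a threshold $\alpha^*$. Simulations have suggested that the amplitude grows as $(\alpha-\alpha^*)^\gamma$, with $\gamma$ rising from $1/2$ at shallow modulation to $1$ at deep modulation, the value also ascribed to disordered arrays. We determine $\gamma$ rigorously at both ends, for the full nonlinear equation on the infinite lattice. Every sufficiently deep modulation gives $\gamma=3/4$, and the participation fraction grows as $(\alpha-\alpha^*)^{1/2}$. The oscillations are carried by resonant pairs of sites, which fix the threshold and both prefactors. Shallow modulation gives $\gamma=1/2$ for generic parameters. In disordered arrays the threshold is zero and the density vanishes faster than any power.

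---

Spatial inhomogeneity can trap waves. In one dimension arbitrarily weak disorder localizes all eigenstates [1], whereas an incommensurate cosine potential does so only beyond a critical depth [2]. For conservative linear lattices this picture is supported by proofs [3] and by cold-atom experiments [4].

Polariton condensates [5], including those in quasiperiodic structures [6], raise the same questions for active media. Laptyeva *et al.* [7] studied a disordered Ginzburg–Landau chain and found attractors built from localized modes. They estimated the saturated amplitude of one mode, and argued that a parabolic minimum of the mode thresholds makes the number of excited modes grow as a square root. Laptyeva, Denisov, Osipov and Ivanchenko [8] then simulated the incommensurate chain. They reported a finite threshold and an amplitude exponent $1/2<\gamma<1$ that approaches $1$ with growing depth, as in their disordered samples.

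To our knowledge these exponents have not been derived since. The linearized problem is an almost Mathieu operator with nonreal coupling, to which the theorems of [3] do not apply. Spectral results exist for related non-self-adjoint operators [9], and for this operator at frequency $1/N$ [10], but they do not address nonlinear saturation.

In this paper we prove that deep modulation gives $\gamma=3/4$, which corrects the limiting value proposed in [8]. We also treat shallow modulation and disorder. No mode truncation or expansion in the dissipative coupling is used.

The model of [7,8] is

$$
i\dot z_l=\Delta_lz_l+i(\alpha-\sigma|z_l|^2)z_l+|z_l|^2z_l-(1-i\eta)(z_{l+1}-2z_l+z_{l-1}), \tag{1}
$$

with $l\in\mathbb Z$, $\eta,\sigma>0$ and $\Delta_l=W\cos(2\pi\omega l+\beta)$. The phase $\beta$ is arbitrary. We assume $\operatorname{dist}(n\omega,\mathbb Z)\ge c|n|^{-\tau}$ for $n\ne0$ and some $\tau\ge1$, which holds for the golden mean and for almost every $\omega$. In the disordered array the $\Delta_l$ are instead independent and uniform on $[-W/2,W/2]$.

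Put $\kappa=\eta+i$, $Dz_l=z_{l+1}-z_l$ and $D^*z_l=z_{l-1}-z_l$. Then

$$
\dot z=(\alpha-A)z-(\sigma+i)|z|^2z,\qquad A=\kappa D^*D+i\Delta=A^T. \tag{2}
$$

The supremum norm obeys

$$
\tfrac{d}{dt}\|z\|\le(\alpha+2|\kappa|)\|z\|-\sigma\|z\|^3, \tag{3}
$$

so bounded initial data give bounded global solutions. Derivatives of suprema are upper right derivatives, and are controlled by the components nearest the supremum. Constants $c,C>0$ depend on $\eta,\sigma,\omega$ only, unless stated otherwise.

Let $\alpha^*=\min\operatorname{Re}\operatorname{spec}A$ on $\ell^2(\mathbb Z)$, and $\epsilon=\alpha-\alpha^*$. With $\langle\cdot\rangle$ the upper limit of averages over $|l|\le N$, define

$$
\rho(t)=\langle|z|^2\rangle,\qquad P(t)=\frac{\langle|z|^2\rangle^2}{\langle|z|^4\rangle},\qquad \bar\rho=\sup_{z(0)\text{ bounded}}\ \limsup_{t\to\infty}\rho(t). \tag{4}
$$

Here $P$ is the participation fraction, and $\gamma$ is the exponent of $\sqrt{\bar\rho}$ as $\epsilon\downarrow0$. We prove three statements.

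(I) *Let $W\ge W_0(\eta,\sigma,\omega)$. Then*

$$
\alpha^*=\eta\Big(1-\frac{2}{bW}\Big)+O(W^{-2}),\qquad b=2|\sin\pi\omega\,\sin2\pi\omega| . \tag{5}
$$

*For $\alpha\le\alpha^*$ every bounded solution tends to zero uniformly. As $\epsilon\downarrow0$ at fixed $W$, one has $\bar\rho=\rho_0\epsilon^{3/2}[1+O(\sqrt\epsilon)]$, so $\gamma=3/4$.*

*Random small data follow the same law. Let the $z_l(0)$ be independent and uniform in a disc of radius $\zeta$ about zero, with $\epsilon^{10}\le\zeta\le\zeta_0$ and $\zeta_0$ independent of $\epsilon$. Then almost surely, at all late times,*

$$
\rho=\rho_0\,\epsilon^{3/2}\,[1+O(\sqrt\epsilon+\zeta^2)],\qquad P=P_0\,\epsilon^{1/2}\,[1+O(\sqrt\epsilon+\zeta^2)]. \tag{6}
$$

*The prefactors are given exactly by Eq. (26). Up to relative errors $O(1/W)$,*

$$
\rho_0=\frac{8}{3\sigma W\sqrt{m_0}},\qquad P_0=\frac{10}{3W\sqrt{m_0}},\qquad m_0=\frac{2\pi^2\eta\sin^2\pi\omega}{1+\eta^2}. \tag{7}
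$$

(II) *Let $0<W\le W_1(\eta,\sigma,\omega)$. Then $\alpha^*=\eta W^2/[8(1+\eta^2)\sin^2\pi\omega]+O(W^3)$ and $\bar\rho\le(1+CW)\max(\epsilon,0)/\sigma$. If $\sigma\neq\eta$, then for small $\epsilon>0$ there is a single-frequency solution with $|z_l|^2=(\epsilon/2\sigma)[1+O(W+\sqrt\epsilon)]$ at every site. Hence $\gamma=1/2$.*

(III) *At every depth $W>0$ one has $\alpha^*\ge cW^2/(1+W^2)$, and $\bar\rho=0$ for $\alpha$ below this bound. In the disordered array, almost surely $\alpha^*=0$ and $\bar\rho\le\exp(-c_W/\sqrt\alpha)$ for small $\alpha>0$.*

We begin with the net norm $Z=\sum|z_l|^2$, which yields (III). Sums run over $|l|\le N$. Their boundary terms are bounded uniformly in $N$ and $t$, do not affect densities, and are omitted. Following the idea of hypocoercivity [11], we add a small current term to $Z$:

$$
Q=Z+\vartheta\sum d_l\operatorname{Im}(\bar z_lz_{l+1}),\qquad d_l=\Delta_{l+1}-\Delta_l,\qquad \vartheta=\frac{c}{1+W^2}.
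$$

For small $c$ we have $Z/2\le Q\le2Z$. The potential contributes to $\dot Q$ the term

$$
-\vartheta\sum d_l^2\operatorname{Re}(\bar z_lz_{l+1})=-\tfrac\vartheta2\sum d_l^2\big(|z_l|^2+|z_{l+1}|^2-|Dz_l|^2\big).
$$

By Young's inequality, the coupling changes the current term at a rate of at most $\frac\vartheta4\sum d_l^2(|z_l|^2+|z_{l+1}|^2)+C\vartheta\sum|Dz_l|^2$. The nonlinearity adds at most $C\vartheta W\sum|z_l|^4$. Since $\dot Z=2\sum(\alpha|z_l|^2-\eta|Dz_l|^2-\sigma|z_l|^4)$,

$$
\dot Q\le2\alpha Q-\sum\Big[\eta|Dz_l|^2+\sigma|z_l|^4+\tfrac\vartheta4(d_{l-1}^2+d_l^2)|z_l|^2\Big]. \tag{8}
$$

For the cosine potential $d_{l-1}^2+d_l^2\ge cW^2$. Equation (8) and its linear version then give the first part of (III).

The disordered array contains arbitrarily long, nearly flat stretches. Slowly varying trial states on them show that $0\in\operatorname{spec}A$, and $\operatorname{Re}A\ge0$ gives $\alpha^*=0$.

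For the density we use a Lifshitz-tail argument [12]. Cut the lattice into segments of length $n\simeq c_W/\sqrt\alpha$, and call a segment good if $\sum d_l^2\ge cW^2n$ on it. Hoeffding's inequality, applied separately to even and odd $l$, bounds the probability of a bad segment by $2e^{-cn}$. On a good segment, average the inequality $|z_l|^2\le2|z_k|^2+2n\sum|Dz|^2$ over $k$ with weights $d_k^2$ and sum over $l$. This gives

$$
\textstyle\sum|z_l|^2\le CW^{-2}\sum d_l^2|z_l|^2+2n^2\sum|Dz_l|^2 .
$$

For small $c_W$ and $\alpha$, the dissipation in (8) on a good segment therefore exceeds $6\alpha\sum|z_l|^2$. At the other sites we use $6\alpha|z_l|^2-\sigma|z_l|^4\le9\alpha^2/\sigma$. Thus $\dot Q\le-\alpha Q+9\alpha^2N_{\rm bad}/\sigma$, where $N_{\rm bad}$ counts the sites in bad segments. The ergodic theorem completes (III).

At shallow modulation the first mode to grow is extended. We construct it by the Newton method of Kozlov and Moser [13]. Regard sequences as analytic periodic functions of the phase $x=\omega l+\beta/2\pi$. For a trial pair $(\mu,\phi)$, set $F=(A-\mu)\phi$ and $a(x)=\phi(x)\phi(x+\omega)$. Then

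$$
\phi(A-\mu)(\phi u)=\kappa D^*(aDu)+\phi Fu. \tag{9}
$$

Take $\hat\mu=\int\phi F/\int\phi^2$ and solve $\kappa D^*(aDu)=\hat\mu\phi^2-\phi F$. This requires two inversions of a difference operator by Fourier series. The free constant of the first is chosen to make the second solvable, which is possible because $a$ is close to $1$.

On a complex strip narrowed by $s$ we obtain $\sup|u|\le Cs^{-2\tau-2}\sup|F|$. The new pair $(\mu+\hat\mu,\phi(1+u))$ has the quadratic residual $(F-\hat\mu\phi)u$. Starting from $(0,1)$ and halving $s$ at each step, the iteration converges for small $W$. The limit satisfies $\phi=1-i\Delta/(4\kappa\sin^2\pi\omega)+O(W^2)$, so

$$
\mu=\frac{i\int\Delta\phi}{\int\phi}=\frac{W^2}{8\kappa\sin^2\pi\omega}+O(W^3).
$$

Normalize $\int\phi^2=1$, write $z=e^{-it\operatorname{Im}\mu}\phi u$, and for the moment let $\epsilon=\alpha-\operatorname{Re}\mu$. Then

$$
\dot u=\epsilon u-\kappa\phi^{-2}D^*(aDu)-(\sigma+i)|\phi u|^2u. \tag{10}
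$$

To remove the complex weight, solve $D^*\chi=\phi^2-1$ with $\chi=O(W)$, and put

$$
U=\phi^2u-D^*(\chi u),\qquad\text{that is,}\qquad U_l=u_l+\chi_{l-1}Du_{l-1}.
$$

The first form shows that the linear part of $\dot U$ is $\epsilon U-\kappa D^*[aDu-\chi\phi^{-2}D^*(aDu)]$. Both this bracket and $DU$ equal $Du$ up to finite-range operators of norm $O(W)$ acting on $Du$. Hence

$$
\tfrac12\tfrac d{dt}\textstyle\sum|U|^2\le\epsilon\sum|U|^2-(\eta-CW)\sum|Du|^2-(\sigma-CW)\sum|U|^4 .
$$

The linear version gives $\alpha^*\ge\operatorname{Re}\mu$. Equality holds because $\phi$ is a bounded eigenfunction. Jensen's inequality then gives the upper bound in (II).

For the lower bound we use the spatial dynamics of coherent structures [14]. Seek $u\propto e^{-i\epsilon\nu t}$, and set $|u_l|^2=\epsilon n_l$ and $a_l(u_{l+1}/u_l-1)=\sqrt\epsilon\,q_l$. For $X_l=(q_l,n_l)\in\mathbb R^3$, Eq. (10) becomes

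$$
\frac{X_l-X_{l-1}}{\sqrt\epsilon}=f(X_{l-1})+O(W+\sqrt\epsilon),\qquad f=\Big(-q^2+\frac{(\sigma+i)n-1-i\nu}{\kappa},\ 2n\operatorname{Re}q\Big). \tag{11}
$$

The error bound holds in $C^1$ on bounded sets. Choose $k^2=1/2\eta$, $n=1/2\sigma$ and $\nu=k^2+n$, so that $f(ik,n)=0$. With $c_1+ic_2=(\sigma+i)/\kappa$, the Jacobian $f'$ at this point has characteristic polynomial $s^3+(4k^2-2nc_1)s-4knc_2$. It has no root on the imaginary axis when $c_2\ne0$, that is, when $\sigma\ne\eta$.

The operator $X\mapsto(X_l-X_{l-1})/\sqrt\epsilon-f'X_{l-1}$ thus has an inverse on bounded sequences, with norm uniform in small $\epsilon$. The contraction principle gives a solution of (11) within $O(W+\sqrt\epsilon)$ of $(ik,n)$. This proves (II).

We turn to deep modulation. An isolated site has threshold $2\eta$. Two coupled sites have a lower threshold, which falls to $\eta$ when their frequencies coincide (compare [15]). We must therefore control the nearly resonant pairs, or dimers.

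The bond $(j,j+1)$ has phase $x_j=\omega(j+\frac12)+\beta/2\pi$ and detuning $d_j=-2W\sin\pi\omega\sin2\pi x_j$. At the phases $0$ and $\frac12$ the potential is mirror symmetric about the bond, and the two adjacent sites lie $\pm bW$ above the dimer. Label these phases $x_\pm$ accordingly. Write $x_j=x_\pm+y_j/W$ modulo $1$, with $|y_j|\le W/4$, and call the bond of type $\pm$. The Diophantine condition gives

$$
|j-k|^\tau\ge \frac{cW}{|y_j|+|y_k|}\qquad(j\ne k). \tag{12}
$$

Let $A_y$ be the operator whose bond $(0,1)$ has phase $x_++y/W$. Its $y$-derivatives at zero are $A'=O(1)$ and $A''=O(1/W)$. Let $e=(\delta_0+\delta_1)/\sqrt2$ and $o=(\delta_1-\delta_0)/\sqrt2$. Then $A'e=iho$ and $A'o=ihe$, with $h^2=4\pi^2\sin^2\pi\omega$. For $1\le s\le2$ put

$$
|f|_s=\textstyle\sum e^{s|l|}|f_l|,\qquad |f|_s^*=\sum(1+|l|)^{3\tau}e^{s|l|}|f_l| .
$$

Restrict $A_y$ to the six sites $-2,\dots,3$. The four outer diagonal entries are at distance at least $cW$ from the inner two. Perturbation theory gives an eigenpair continuing $e$, analytic for $|y|\le c$ and normalized by $e^T\phi=1$. Its components are $O(W^{-1})$ at sites $-1,2$ and $O(W^{-2})$ at sites $-2,3$. At $y=0$ the eigenvalue, the eigenvector and the derivative of the eigenvector are

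$$
\mu^0=\kappa+i\Delta_0+\frac{i\kappa^2}{bW}+O(W^{-2}),\qquad \phi^0=e+O(W^{-1}),\qquad \psi^0=-\frac{ih}{2\kappa}\,o+O(W^{-1}). \tag{13}
$$

Call $(\mu,\phi,\psi)$ a trial triple if $\phi$ is even and $\psi$ is odd under $l\mapsto1-l$, $e^T\phi=1$, and

$$
|\mu-\mu^0|\le W^{-3/2},\qquad |\phi-\phi^0|^*_s+|\psi-\psi^0|^*_s\le1/W .
$$

It has defect $\delta$ if $|F_1|_s+|F_2|_s\le\delta$, where

$$
F_1=(A_0-\mu)\phi,\qquad F_2=(A_0-\mu)\psi+A'\phi . \tag{14}
$$

The triple (13) has $s=2$ and $\delta=CW^{-2}$.

Define $\mu_2$ by requiring $\phi^TR=0$ for $R=A'\psi+\frac12A''\phi-\mu_2\phi$. Then $\mu_2=h^2/2\kappa+O(1/W)$ and $|R|_s\le C/W$. In particular $m=\operatorname{Re}\mu_2=m_0+O(1/W)$ is positive.

To a type $+$ dimer $j$ attach $\mu_j=\mu+\mu_2y_j^2$ and the translate $\varphi_j$ of $\phi+y_j\psi$. In the norm $|\cdot|_s$ centred at $j$, Taylor's formula gives

$$
(A-\mu_j)\varphi_j=y_j^2R+O(\delta+|y_j|^3). \tag{15}
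$$

For type $-$ we always use the six-site triple, with $b$ replaced by $-b$. Since $\operatorname{Re}(i\kappa^2)=-2\eta$, its eigenvalue has real part larger by $4\eta/bW$, to leading order.

These approximate modes lead to coordinates in which $A$ is diagonally dominant. By (12), the bonds with $|y_j|\le cW$ are disjoint for small $c$. Write $A=B+T$, where $T$ is the hopping on all other bonds. Thus $B$ consists of dimer blocks and single sites. Set

$$
S_{ll}=1,\qquad S_{ll'}=\frac{T_{ll'}}{i(\Delta_l-\Delta_{l'})}\quad(l\ne l').
$$

Then $S=1+O(1/W)$ and $[i\Delta,S]=T$, so $SA=BS+O(1/W)$ with a finite-range error.

A single site has an eigenvalue with real part $2\eta$. A dimer block has eigenvalues with real parts $2\eta\mp\operatorname{Re}\sqrt{\kappa^2-d_j^2/4}$. The lower one is at least $\eta+c\min(y_j^2,1)$, and the upper one is at least $2\eta$. The block eigenbases are uniformly well conditioned, because $|\kappa^2-d_j^2/4|\ge c(1+d_j^2)$.

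Fix a small constant $Y$, and take $W$ large in terms of $Y$. Call the lower mode of a dimer slow if $|y_j|\le Y$, and call all other block modes fast. Define coordinates

$$
\xi_j(z)=\varphi_j^Tz\quad\text{(slow)},\qquad \xi_n(z)=Y^{-1}f_n^TSz\quad\text{(fast)},
$$

where $f_n$ is the unit block eigenvector.

For a weight with $e^{-s}\le w_{l+1}/w_l\le e^s$, put $\|z\|_w=\sup w_l|z_l|$ and $M_w(z)=\sup w_n|\xi_n(z)|$, where $w_n$ is the weight at the block of $n$. Without the factor $Y^{-1}$, these functionals differ from block eigencoordinates by $O(Y)$. Hence $c\|z\|_w\le M_w(z)\le CY^{-1}\|z\|_w$.

Let $\nu_n$ be the block eigenvalue for a fast mode and $\mu_j$ for a slow one. Put $p_n=\operatorname{Re}(\nu_n-\mu)$. Then

$$
w_n|\xi_n(Az)-\nu_n\xi_n(z)|\le q_nM_w(z), \tag{16}
$$

where, by (15) and the block estimates,

$$
\begin{array}{lll}
\text{fast:}& p_n\ge cY^2,& q_n\le C/(YW),\\
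\text{slow, type }-:& p_n\ge c(y_n^2+1/W),& q_n\le C(W^{-2}+y_n^2/W+|y_n|^3),\\
\text{slow, type }+:& p_n\ge cy_n^2,& q_n\le C(\delta+y_n^2/W+|y_n|^3).
\end{array} \tag{17}
$$

Thus $q_n\le p_n/2$, apart from the term $C\delta$ in the last row.

We now remove that defect by a Newton iteration. Let $\delta\le CW^{-2}$ and $r=\delta^{1/20}$. Add to $A_0$ the artificial damping $\Pi=\sum_{|y_k|\le r}e_ke_k^T$, where $e_k$ is the translate of $e$ to bond $k$. It affects the coordinates as follows.

- A slow coordinate with $|y_n|\le r$ gains unit damping, with error $O(r+1/W)$.
- A slow coordinate with $|y_n|>r$ acquires an error of at most $C(|y_n|/W)^3\le p_n/4$. This follows from (12) and the starred norm.
- A fast coordinate acquires an error $O((r+1/W)/Y)\le p_n/4$.

Consequently $\dot M_w\le-cr^2M_w$ along $\dot v=-(A_0+\Pi-\mu)v$. Integrating the semigroup bounds $G=(A_0+\Pi-\mu)^{-1}$ in $\|\cdot\|_w$. Taking $w_l=e^{-s|l|}$ and using $G^T=G$, we get by duality

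$$
|Gf|_s\le Cr^{-2}|f|_s. \tag{18}
$$

Here and in the rest of the iteration $C$ may depend on $Y$. The operator $G$ preserves parity.

Write $\Pi=ee^T+\Pi'$. By (12), $\Pi'$ is supported at distance at least $cr^{-1/\tau}$ from the origin, so $|\Pi'\phi|_s\le Cr^3$. Hence $Ge=\phi-G(F_1+\Pi'\phi)=\phi+O(r)$, and $e^TG\phi$ is close to $1$. Correct the triple by

$$
\hat\mu=\frac{e^TGF_1}{e^TG\phi},\qquad \hat\phi=G(\hat\mu\phi-F_1),\qquad \hat\psi=G(\hat\mu\psi-A'\hat\phi-F_2). \tag{19}
$$

Both vectors are annihilated by $e^T$, the first by the choice of $\hat\mu$ and the second by parity. Substitution in (14) shows that the new residuals are exactly $-(\Pi'+\hat\mu)\hat\phi$ and $-(\Pi'+\hat\mu)\hat\psi$.

By (18), $|\hat\mu|\le C\delta r^{-2}$ and $|\hat\phi|_s+|\hat\psi|_s\le C\delta r^{-6}$. At the decay rate $s'=s-r^{1/(2\tau)}$, the new defect is at most

$$
C\delta r^{-6}\big[\delta r^{-2}+\exp(-cr^{-1/(2\tau)})\big]\le\delta^{3/2},
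$$

and $|\hat\phi|^*_{s'}+|\hat\psi|^*_{s'}\le C\delta r^{-15/2}=C\delta^{5/8}$.

Starting from $\delta=CW^{-2}$, the total change is $O(W^{-9/5})$ in $\mu$ and $O(W^{-5/4})$ in the vectors. The total loss in $s$ is less than $1$. All iterates are therefore trial triples, and they converge to one with $s=1$ and $\delta=0$. We use this triple from now on.

Now $q_n\le p_n/2$ for every $n$. Hence $\|e^{-tA}\|\le Ce^{-t\operatorname{Re}\mu}$ on $\ell^\infty$, and by symmetry and interpolation also on $\ell^2$. Since $|y_j|$ takes arbitrarily small values, (15) gives $\mu\in\operatorname{spec}A$. Thus $\alpha^*=\operatorname{Re}\mu$. Finally,

$$
(\mu-\mu^0)\,\phi^T\phi^0=\phi^T(A_0-\mu^0)\phi^0=O(W^{-2}),
$$

which proves (5).

Next we show that no large-amplitude attractor escapes this analysis. Let $\alpha\le\eta$. By (3), eventually $\|z\|\le C$. The Hermitian part of each block of $B$ is at least $\eta$. The sum $Z_B$ of $|(Sz)_l|^2$ over a block therefore obeys $\dot Z_B\le-\sigma Z_B^2+C/W$, and eventually $\|z\|\le CW^{-1/4}$.

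In this ball consider $M=M_w$ with $w\equiv1$. For a fast coordinate at the supremum, the nonlinear term is at most $CY^{-1}M^3$, much less than the damping $cY^2M$. On a slow dimer $j$, the factor $Y^{-1}$ in the fast coordinates ensures $z=\xi_je_j+O(YM)$. Therefore

$$
\varphi_j^T(|z|^2z)=\tfrac12|\xi_j|^2\xi_j+O(YM^3),
$$

with a constant independent of $Y$. For small $Y$ both cases give

$$
\dot M\le\epsilon M-cM^3 . \tag{20}
$$

This proves global decay for $\alpha\le\alpha^*$. For small $\epsilon>0$ it shows that eventually $\|z\|\le C\sqrt\epsilon$.

From here on constants may depend on $W$. Let $J$ be the set of type $+$ dimers with $|y_j|\le K\sqrt\epsilon$. For a large constant $K$, the margin $p_n-q_n$ of every other coordinate exceeds the gain $\epsilon$ and the nonlinear rate $C\epsilon$ combined. Applying (16) with the bounded weight $w_l=e^{\operatorname{dist}(l,J)}$, we find at late times

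$$
|z_l|\le C\sqrt\epsilon\,e^{-\operatorname{dist}(l,J)} . \tag{21}
$$

It remains to find the amplitude of each dimer in $J$. Suppose $\|z(0)\|\le\zeta\le\zeta_0$. Every bounded solution is covered by restarting the clock with $\zeta=C\sqrt\epsilon$. By (20),

$$
\|z(t)\|^2\le C\lambda(t),\qquad \lambda=\epsilon+(\zeta^{-2}+t)^{-1},\qquad |\dot\lambda|\le\lambda^2 .
$$

Fix $j\in J$ and write $z=u_j\varphi_j+v$ with $\varphi_j^Tv=0$. Put $U=|u_j|$ and $V=M_w(v)$, with $w_l=e^{-|l-j|}$. Project (2) on $\varphi_j$, using (15) and $\phi^TR=0$:

$$
\dot u_j=\big[\alpha-\mu_j-\Gamma|u_j|^2+O(\lambda^{3/2})\big]u_j+O(\lambda V),\qquad \Gamma=(\sigma+i)\frac{\sum|\phi_l|^2\phi_l^2}{\sum\phi_l^2}. \tag{22}
$$

Here $g=\operatorname{Re}\Gamma=\sigma/2+O(1/W)$ is positive. The growth rate is $\epsilon_j=\operatorname{Re}(\alpha-\mu_j)=\epsilon-my_j^2$.

The remainder satisfies $\dot v=(\alpha-A)v+f$, with $\|f\|_w\le C\lambda(U+V)$. By (12), the weighted coordinates of the other type $+$ dimers with $|y_k|\le\lambda^{1/4}$ are below $\Theta=\exp(-c\lambda^{-1/(4\tau)})$. Coordinate $j$ of $v$ vanishes. All remaining coordinates have margin at least $c\sqrt\lambda$. Thus

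$$
\dot V\le-c\sqrt\lambda\,V+C\lambda U\qquad\text{whenever }V>\Theta. \tag{23}
$$

For a large constant $C_1$, Eqs. (22) and (23) show that $V-C_1\sqrt\lambda\,U$ decays at a rate of at least $c\sqrt\lambda$ while it exceeds $\Theta$. The function $\Theta$ decays at a rate of at most $C\lambda^{3/4}$. Comparison gives

$$
V\le C_1\sqrt\lambda\,U+E,\qquad E=C\zeta\exp\Big(-c\int_0^t\sqrt\lambda\,dt'\Big)+\Theta. \tag{24}
$$

For $t\ge1/\epsilon$ we have $\lambda\le2\epsilon$, and $E$ is smaller than every power of $\epsilon$. Up to a forcing of that size, (22) reduces to the logistic law $\dot U=[\epsilon_j-gU^2+O(\epsilon^{3/2})]U$. Hence, after a time independent of $j$,

$$
|u_j|^2\le\frac{\max(\epsilon_j,0)}{g}+C\epsilon^{3/2}. \tag{25}
$$

The reverse inequality, with $-C\epsilon^{3/2}$, also holds if $U(1/\epsilon)$ exceeds some fixed power of $\epsilon$.

Random data supply this seed on almost all dimers. Let $\lambda_0=\epsilon+\zeta^2$. For $t\le1/\epsilon$, Eqs. (22) and (24) give $\dot U\ge-C\lambda(U+E)$. On this interval the integrating factor $\Lambda=\exp(C\int_0^t\lambda\,dt')$ is at most $C\lambda^{-C}$.

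The first term of $E$ contributes at most $C\zeta\sqrt{\lambda_0}$ to $\int\lambda\Lambda E\,dt$, because $\lambda\le\sqrt{\lambda_0\lambda}$ and its decay rate exceeds the growth rate of $\Lambda$. The second contributes less than any power of $\lambda_0$, and is also at most $C\zeta\sqrt{\lambda_0}$ because $\zeta\ge\epsilon^{10}$. So $U(0)\ge C_2\zeta\sqrt{\lambda_0}$, with $C_2$ large, makes $U(1/\epsilon)$ exceed a fixed power of $\epsilon$.

Conditioning on all $z_l(0)$ except $z_j(0)$ shows that this requirement fails with probability $O(\lambda_0)$. Truncating the sum that defines $u_j(0)$ to $|l-j|\le\epsilon^{-1/(4\tau)}$ changes it negligibly. By (12) these windows are disjoint, so the truncated sums are independent. By the law of large numbers, almost surely all but a fraction $O(\epsilon+\zeta^2)$ of the dimers in $J$ saturate (25).

We can now compute the density and the participation fraction. At late times, on the sites whose nearest element of $J$ is $j$, Eqs. (21) and (24) give

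$$
|z_l-u_j\phi_{l-j}|\le C\min\big(\epsilon\,e^{|l-j|},\ \sqrt\epsilon\,e^{-|l-j|}\big).
$$

These sites contribute $|u_j|^2\|\phi\|_2^2+O(\epsilon^{3/2})$ to $\sum|z_l|^2$, and $|u_j|^4\|\phi\|_4^4+O(\epsilon^{5/2})$ to $\sum|z_l|^4$. By equidistribution, the type $+$ dimers with detuning parameter in an interval $dy$ have density $dy/W$. In particular $J$ has density $O(\sqrt\epsilon)$. Using

$$
\int(\epsilon-my^2)_+\,dy=\frac{4\epsilon^{3/2}}{3\sqrt m},\qquad \int(\epsilon-my^2)_+^2\,dy=\frac{16\epsilon^{5/2}}{15\sqrt m},
$$

we obtain (6) with

$$
\rho_0=\frac{4\|\phi\|_2^2}{3gW\sqrt m},\qquad P_0=\frac{5\|\phi\|_2^4}{3W\sqrt m\,\|\phi\|_4^4}. \tag{26}
$$

Equation (25) gives the corresponding upper bound on $\rho$ for every bounded solution. Random data with $\zeta=\sqrt\epsilon$ attain it, which determines $\bar\rho$. Substituting $\phi=e+O(1/W)$ gives (7) and completes (I).

Equation (22) also limits synchronization. A saturated dimer with $\epsilon_j\ge c\epsilon$ oscillates at the frequency

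$$
\Omega_j=\Omega-\big[\eta^{-1}+\sigma^{-1}+O(1/W)\big]\,my_j^2+O(\epsilon^{3/2}),
$$

where $\Omega$ is independent of $j$. Two such dimers can lock only if $y_j^2-y_k^2=O(\epsilon^{3/2})$. The divergence of $dP/d\alpha$ at threshold thus persists at arbitrarily deep modulation, where the pattern is neither extended nor synchronized.

In conclusion, shallow incommensurate, deep incommensurate and disordered arrays obey three different laws. Deep modulation excites a fraction of order $\epsilon^{1/2}$ of the sites, each with intensity of order $\epsilon$, and this gives $\gamma=3/4$. For the golden mean its threshold is $\eta(1-1.588/W)$, up to rounding and $O(W^{-2})$. The exponent $1$ holds neither for deep modulation nor for infinite disordered arrays.

We have not computed $W_0$ or $W_1$, and we make no claim about the exponent near the metal–insulator transition, including the depths $W=2.02$–$2.5$ simulated in [8]. In (II), the stability of the single-frequency solution and the lower bound at $\sigma=\eta$ remain open.

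Lattices of polariton condensates [5,6] are a natural setting for testing (6). A stretch of $N$ sites contains about $2N\sqrt{\epsilon/m}/W$ excited dimers, so the law should be sought where this number is large and $\epsilon$ is still small.

---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[3] Ya. G. Sinai, J. Stat. Phys. **46**, 861 (1987); J. Fröhlich, T. Spencer and P. Wittwer, Commun. Math. Phys. **132**, 5 (1990); S. Jitomirskaya, Ann. Math. **150**, 1159 (1999). The scale-by-scale treatment of well-separated resonances in the proof of (I) is in the spirit of the first two papers.

[4] G. Roati *et al.*, Nature **453**, 895 (2008).

[5] I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).

[6] D. Tanese *et al.*, Phys. Rev. Lett. **112**, 146404 (2014).

[7] T. V. Laptyeva, A. A. Tikhomirov, O. I. Kanakov and M. V. Ivanchenko, Sci. Rep. **5**, 13263 (2015); arXiv:1410.6036.

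[8] T. V. Laptyeva, S. V. Denisov, G. V. Osipov and M. V. Ivanchenko, arXiv:1412.0533; see also Pis'ma Zh. Eksp. Teor. Fiz. **102**, 688 (2015).

[9] X. Wang, J. You and Q. Zhou, arXiv:2206.02400; Z. Wang, J. You and Q. Zhou, arXiv:2306.04457.

[10] S. Becker and I. Oltman, arXiv:2608.30191; F. Klopp and I. Oltman, arXiv:2610.27487.

[11] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).

[12] W. Kirsch and F. Martinelli, Commun. Math. Phys. **89**, 27 (1983).

[13] S. M. Kozlov, Trudy Moskov. Mat. Obshch. **46**, 99 (1983); M. Levi and J. Moser, Proc. Sympos. Pure Math. **69**, 733 (2001).

[14] W. van Saarloos and P. C. Hohenberg, Physica D **56**, 303 (1992).

[15] D. G. Aronson, G. B. Ermentrout and N. Kopell, Physica D **41**, 403 (1990).
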